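\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{algorithm}{Algorithm}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Pst}{\mathcal{P}_{\mathrm{st}}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{When Can Higher-Order Asset Pricing Factors Be Told from Useless Ones? A Sharp Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when $T$ periods of returns on $N$ assets can reveal whether a class of nonlinear stochastic discount factors prices the assets exactly or explains nothing. If the alphas have Sharpe ratio $\epsilon$ and the class has Gaussian width $w$, the boundary is
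$$T\epsilon^2-N\log(1+T\epsilon^2/N)=w^2.$$
Above it, a test based on one out-of-sample portfolio succeeds. Below it, no test is consistent, even if the priced economy is known to be stationary. The result holds for any number of assets and for any class satisfying a growth condition. For arbitrary bounded classes and arbitrary exposures, we give a necessary and sufficient condition for testability and a forward selection procedure that is rate optimal when $N\gtrsim T$. No sparsity, factor strength, or identification condition is used.
\end{abstract}

\section{Introduction}

One explanation of the factor zoo (Cochrane, 2011) is that the stochastic discount factor (SDF) is a nonlinear function of a few familiar factors. Borri, Chetverikov, Liu, and Tsyvinski (2025) give evidence for this view. With 484 portfolios and 555 months, they select 7 of 57 higher-order terms and raise the cross-sectional $R^2$ from 31\% to 59\%. Their theory assumes that the candidate terms span the SDF and are strongly identified. Whether a search over useless terms could do as well is left to a simulation. In this paper, we find exactly when data can separate these two possibilities.

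Two sources of noise interact in this problem. With many assets, the direction of the alphas is hard to learn. With many candidate SDFs, some candidate covaries by chance with whichever portfolio is examined. We measure the first effect by the Sharpe ratio that an investor can earn while learning the alphas. We measure the second by the Gaussian width $w$ of the class, which is the largest covariance, in units of $T^{-1/2}$, that the class is expected to show with pure noise.

Our main result is that a useless class can be rejected if the learning investor's cumulative squared Sharpe ratio exceeds $w^2$, and cannot be reliably rejected if it falls short. The hypothesis being tested is the one that asset pricing theory supplies: for some SDF in the class, discounted excess returns are martingale differences. The optimal test forms a single portfolio from past average returns and asks whether any SDF in the class can explain its later performance.

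The converse is the harder half. Take an economy with useless factors, let a suitable data-mining rule choose an SDF, and condition on its choice. We show that the conditioned economy is, after a correction of bounded statistical cost, one in which the chosen SDF prices all $N$ assets exactly in every period. Its loadings are constant, and the economy can be made stationary and ergodic. Below the threshold, therefore, placebo simulations, cross-validation, and holdout samples cannot reliably separate a true model from a mined one.

Our second result allows arbitrary exposures and covers every bounded class, with no growth condition. Let $\RR$ be the Gaussian complexity of the class. All pricing errors of fixed size can be detected if and only if $\RR(1+\sqrt{N/T})\to0$. A split-sample forward selection procedure attains this boundary and has the optimal rate when $N\gtrsim T$. It also returns an SDF that prices nearly as well as the best one in the class, whether or not the class is correctly specified.

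Our results add to the work on factor selection. Feng, Giglio, and Xiu (2020) and Borri et al.\ (2025) study sparse, strongly identified SDFs. Feng, Lan, Wang, and Zhang (2026) study stepwise selection among traded factors, and Kozak, Nagel, and Santosh (2020) argue for dense SDFs. In our threshold, sparse and dense classes differ only through $w$.

A second line of work concerns useless factors (Kan and Zhang, 1999; Kleibergen, 2009; Lewellen, Nagel, and Shanken, 2010). Gospodinov, Kan, and Robotti (2017) show that particular specification tests lose their power in the presence of such factors. Closest in spirit, Chen, Dou, and Kogan (2024) link low refutability to overfitting in fixed-dimensional GMM models with local instability; see also M\"uller (2011). Our bounds apply to all tests and to growing numbers of assets and terms. To our knowledge, neither the sharp threshold nor the characterization for general classes was known. Unlike the critique of Hansen and Richard (1987), our impossibility result does not rely on time-varying loadings.

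Finally, we borrow several ideas. The Sharpe ratio of a learning investor is central in Martin and Nagel (2022) and Da, Nagel, and Xiu (2024). A drift that an insider sees and the public does not goes back to Kyle (1985) and Back (1992). Links between refutation and Rademacher complexity appear in learning theory (Kothari and Livni, 2018; Gollakota, Klivans, and Kothari, 2023).

Section \ref{sec:method} presents the model, the test, and the sharp threshold. Section \ref{sec:add} treats arbitrary exposures and forward selection. The appendices contain the proofs.

\section{Methodology}\label{sec:method}

We first define the two kinds of economies to be distinguished. We then describe the test and show that it is optimal.

\textbf{Notation.} We write $[n]=\{1,\dots,n\}$, $\|\cdot\|$ for the Euclidean norm, and $A\preceq A'$ if $A'-A$ is positive semidefinite. For a random variable, $\|Z\|_q=(\E|Z|^q)^{1/q}$. Total variation distance and Kullback-Leibler divergence are TV and KL. A test $\varphi$ is a function of the data with values in $[0,1]$, the probability of rejection.

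\subsection{Model}

We observe excess returns $r_t\in\R^N$ and factors $f_t\in\R^d$ for $t\in[T]$. Let $\mathcal F_t$ be the history up to date $t$. Returns have been rescaled by a given weighting matrix, so pricing errors are measured in the Euclidean norm. When the rescaled covariance matrix is $I$, this is the distance of Hansen and Jagannathan (1997).

Let $P_f$ be a distribution on $\R^d$. Let $\G$ be a class of bounded measurable functions, compact in the supremum norm, with $\int g\,dP_f=0$ for all $g\in\G$. Each $g$ defines a candidate SDF
$$m_t(g)=1-g(f_t).$$
The leading example consists of models with $s$ of $p$ centered higher-order terms $\phi_1,\dots,\phi_p$ of bounded factors:
\begin{equation}\label{eq:sparse}
\G=\Big\{\textstyle\sum_{l\in[p]}\psi_l\phi_l\colon\ \psi\text{ has at most $s$ nonzero entries},\ \|\psi\|\le B\Big\}.
\end{equation}

\emph{Priced economies.} Fix a constant $K$. Let $\PP(\G)$ be the set of distributions of the data such that, for some $g\in\G$ and all $t$,
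\begin{equation}\label{eq:null}
\E[m_t(g)r_t\mid\mathcal F_{t-1}]=0\quad\text{and}\quad \E[m_t(g)^2r_tr_t^\top\mid\mathcal F_{t-1}]\preceq KI.
\end{equation}
By iterated expectations, \eqref{eq:null} holds whenever it holds for the larger information set of investors. Nothing else is assumed about factors, exposures, or volatilities. Let $\Pst(\G)\subset\PP(\G)$ contain the distributions of $T$ consecutive observations from a strictly stationary ergodic process that satisfies \eqref{eq:null}.

\emph{Useless economies.} Let $\mathcal U(\epsilon)$ be the set of distributions under which the data are i.i.d., $f_t\sim P_f$ is independent of $r_t$, and
$$r_t\sim N(\mu,\Sigma),\qquad \Sigma\preceq I,\qquad\|\mu\|\ge\epsilon.$$
Here $\E[m_t(g)r_t]=\mu$ for every $g$, so the class explains nothing. The natural reading is that $r_t$ collects test assets hedged against a linear benchmark. Then $\mu$ is the vector of alphas and, when $\Sigma=I$, $\|\mu\|$ is their maximal Sharpe ratio.

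\subsection{Testing}

Let $\G_0\subset\G$ be a finite $T^{-1}$-net in the supremum norm. Let $(W_g)_{g\in\G_0}$ be centered Gaussian with $\E[W_gW_{g'}]=\int gg'\,dP_f$. The \emph{width} of the class is
$$w=\E\max_{g\in\G_0}W_g.$$
Next, define $\theta(t,\epsilon)\ge0$ by
$$\theta^2(t,\epsilon)=\frac{t\epsilon^4}{N+t\epsilon^2}.$$
When $\Sigma=I$ and $\|\mu\|=\epsilon$, this is, to first order, the squared Sharpe ratio of the portfolio whose weights are the average returns over $t$ earlier periods. The \emph{critical Sharpe ratio} $\epsilon_*$ is the unique solution of
\begin{equation}\label{eq:threshold}
\int_0^T\theta^2(t,\epsilon_*)\,dt=T\epsilon_*^2-N\log\Big(1+\frac{T\epsilon_*^2}{N}\Big)=w^2.
\end{equation}
We write $\theta_*(t)=\theta(t,\epsilon_*)$. Given an integer $J\ge2$ and a level $\alpha$, the test is as follows.

\begin{algorithm}[Out-of-Sample Portfolio Test]\label{alg:test}\mbox{}
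\begin{enumerate}
\item Form consecutive blocks $I_1,\dots,I_J$ of $n=\lfloor T/J\rfloor$ dates each.
\item For $j\ge2$, let $u_j$ be the unit vector in the direction of the average return over the first $j-1$ blocks. If $j=1$ or this average is zero, use a fixed unit vector.
\item Let $a\in\R^J$ be the unit vector with $a_j$ proportional to $\theta_*((j-1)n)$. For $t\in I_j$, set $y_t=a_jn^{-1/2}u_j^\top r_t$.
\item Reject if $\mathcal T=\min_{g\in\G}\sum_{t\in[Jn]}m_t(g)y_t$ exceeds $\sqrt{K/\alpha}$.
\end{enumerate}
\end{algorithm}

\begin{remark}[Computation]
For the class \eqref{eq:sparse}, Step 4 is solved exactly by a greedy rule. Select the $s$ terms with the largest values of $(\sum_ty_t\phi_l(f_t))^2$. Then $\mathcal T$ equals $\sum_ty_t$ minus $B$ times the square root of the sum of these $s$ values.
\end{remark}

\subsection{Asymptotic Theory}

We let $T\to\infty$ and allow $N$, $d$, $P_f$, and $\G$ to change with $T$. There is no restriction on $N$. Let $L\ge1$ bound $|g|$ for all $g\in\G$, and let $H=\log(T|\G_0|)$. Both may grow with $T$.

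\begin{assumption}[SDF Volatility]\label{as:vol}
For a constant $B$ with $1+B^2<K$, we have $\int g^2dP_f\le B^2$ for all $g\in\G$.
\end{assumption}

This assumption bounds the volatility of the candidate SDFs. The inequality $1+B^2<K$ says that the second-moment bound in \eqref{eq:null} allows returns with unit variance.

\begin{assumption}[Growth Condition]\label{as:growth}
We have $w\to\infty$ and $L^2H^3=o(Tw^4)$.
\end{assumption}

The first part says that the search is over many models. The second lets a Gaussian process describe the covariances that arise by chance. For the class \eqref{eq:sparse} with uniformly bounded orthonormal terms, $L^2\lesssim s$, $H\lesssim s\log(pT)$, and $w^2\gtrsim s$. The assumption then holds if $p\to\infty$ and $s^2\log^3(pT)=o(T)$. The theorem itself needs neither orthogonal terms nor a convex class.

\begin{theorem}[Sharp Threshold]\label{thm:sharp}
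Let Assumptions \ref{as:vol} and \ref{as:growth} hold, and fix $\eta\in(0,1)$.
\begin{enumerate}
\item[(i)] Algorithm \ref{alg:test} rejects with probability at most $\alpha$ under every distribution in $\PP(\G)$. With $J=\lceil4/\eta\rceil$ and $\alpha=1/w\to0$, its rejection probability tends to one uniformly over $\mathcal U((1+\eta)\epsilon_*)$.
\item[(ii)] Every sequence of tests with $\sup_{Q\in\Pst(\G)}\E_Q[\varphi]\to0$ satisfies
$$\inf_{P\in\mathcal U((1-\eta)\epsilon_*)}\E_P[\varphi]\to0,$$
even if the infimum is restricted to $\Sigma=I$.
\end{enumerate}
\end{theorem}

\begin{remark}[Size of the Threshold]
Equation \eqref{eq:threshold} gives $T\epsilon_*^2\sim w^2$ when $N=o(w^2)$ and $T\epsilon_*^2\sim\sqrt{2N}\,w$ when $w^2=o(N)$. With many assets, the two sources of noise thus multiply. For \eqref{eq:sparse} with orthonormal terms, $w^2\sim B^2p$ if $s=p$, and $w^2\sim2B^2s\log(p/s)$ if $p/s\to\infty$. In the latter case, when $w^2=o(N)$,
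$$\epsilon_*^2\sim\frac{2B\sqrt{Ns\log(p/s)}}{T}.$$
As a rough illustration, take $N=484$, $T=555$, $p=57$, and $s=7$, with orthonormal terms and $B=1$. Normal order statistics give $w^2\approx27$, so $\epsilon_*\approx0.57$ per month, or about 2 per year. Ignoring the number of assets would give $w/\sqrt T\approx0.22$. The threshold therefore matters at the dimensions used in practice. This calculation does not say on which side of it a particular data set lies.
\end{remark}

\begin{remark}[Idea of the Converse]
An observer of a useless economy forecasts an expected return of length about $\theta(t,\epsilon)$ at date $t$. A data miner can find $\widehat g$ whose sample covariance with the return shocks in the forecast direction matches this forecast, provided that $\sum_t\theta^2(t,\epsilon)<w^2$. Someone who knows $\widehat g$ in advance expects this covariance to accrue gradually, as in sampling without replacement. To that person, the forecast is fair compensation for exposure to $\widehat g$. Lemma \ref{lem:construct} makes this exact. Lemma \ref{lem:select} supplies the required precision for classes that are not convex.
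\end{remark}

\begin{remark}[Scope]
The economies used in part (ii) have time-varying exposures. A researcher who assumes that the priced economy is i.i.d.\ tests a smaller hypothesis and may do better. We also take $P_f$ and the weighting matrix as given, and we do not include the benchmark factors themselves among the test assets.
\end{remark}

\section{Additional Results}\label{sec:add}

We now let the factors have arbitrary exposures under the alternative, and we drop Assumptions \ref{as:vol} and \ref{as:growth}. In exchange, the bounds hold up to constants.

\subsection{Forward selection}

Suppose that $0\in\G$, and let $\bar\G$ be the convex hull of $\G$. For example, if $\G=\{0,\pm B\phi_1,\dots,\pm B\phi_p\}$, then $\bar\G$ contains all models whose loadings have $\ell_1$-norm at most $B$. Form three consecutive blocks of $n=\lfloor T/3\rfloor$ dates, and let $\widehat\mu_l(g)$ be the average of $m_t(g)r_t$ over block $l$.

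\begin{algorithm}[Split-Sample Forward Selection]\label{alg:fs}\mbox{}
\begin{enumerate}
\item Start from $\bar g_0=0$.
\item For $k=1,\dots,s$, let $g_k$ minimize $\widehat\mu_1(\bar g_{k-1})^\top\widehat\mu_2(g)$ over $g\in\G$, and call the minimum $\widehat\gamma_{k-1}$. Set $\bar g_k=(1-h_k)\bar g_{k-1}+h_kg_k$, where $h_k=2/(k+1)$.
\item Report the SDF $m_t(\bar g_s)$.
\item Let $\widehat k$ maximize $\widehat\gamma_k$ over $0\le k<s$, and set $u=\widehat\mu_1(\bar g_{\widehat k})$. Reject if $\min_{g\in\G}u^\top\widehat\mu_3(g)>\|u\|\sqrt{K/(n\alpha)}$.
\end{enumerate}
\end{algorithm}

Each step adds the term whose covariances with returns line up best with the current pricing errors.

\begin{remark}[Relation to Literature]
Algorithm \ref{alg:fs} differs from the procedure of Borri et al.\ (2025) in two ways. Pricing errors and covariances come from different dates, as in Angrist and Krueger (1995). The selection rule and update are those of Frank and Wolfe (1956) rather than a least-squares refit, which keeps the loadings bounded when factors are weak. Our analysis of the update follows Jaggi (2013).
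\end{remark}

\subsection{Testability of an arbitrary class}

Let $\mathcal A$ be the set of i.i.d.\ distributions with $f_t\sim P_f$ and $\E[\exp((v^\top r_t)^2/K)\mid f_t]\le2$ for every unit vector $v$. For $P\in\mathcal A$, let
$$\mu(g)=\E[m_t(g)r_t]\quad\text{and}\quad\delta(P)=\inf_{g\in\bar\G}\|\mu(g)\|.$$
With $x_i\sim P_f$ and $\zeta_i\sim N(0,1)$ all independent, define
$$\Gamma_n=\E\sup_{g\in\G}\frac1n\sum_{i\in[n]}\zeta_ig(x_i),\qquad\RR=\Gamma_T+\frac1{\sqrt T},\qquad\rho=\RR\Big(1+\sqrt{\frac NT}\Big).$$

\begin{theorem}[Testability and Forward Selection]\label{thm:general}
Let $0\in\G$, let $L\ge1$ bound $|g|$ on $\G$, and let $K\ge9$ and $\alpha\in(0,1)$. There are constants $c,C>0$, depending only on $(K,L,\alpha)$, such that the following holds for all $N$ and all $T\ge C$.
\begin{enumerate}
\item[(i)] Algorithm \ref{alg:fs} rejects with probability at most $\alpha$ under every distribution in $\PP(\bar\G)$. If $s\ge1/\rho$ and $P\in\mathcal A$, then with probability at least $1-\alpha$,
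$$\|\mu(\bar g_s)\|^2\le\delta(P)^2+C\rho,$$
and on the same event the algorithm rejects if $\delta(P)^2>C\rho$.
\item[(ii)] Let $\mathcal A_c$ be the set of $P\in\mathcal A$ with $\delta(P)^2\ge c\min\{1,\RR^2+\RR\sqrt{N/T}\}$. Every test satisfies
$$\inf_{P\in\mathcal A_c}\E_P[\varphi]\le\sup_{Q\in\Pst(\bar\G)}\E_Q[\varphi]+\alpha.$$
\end{enumerate}
\end{theorem}

\begin{remark}[Consequences]
For fixed $L$, all pricing errors of fixed size are detectable if and only if $\rho\to0$. For $\ell_1$-bounded combinations of $p$ uniformly bounded orthonormal terms, $\RR\asymp\min\{1,\sqrt{\log(2p)/T}\}$. The condition is then $\log(2p)=o(T)$ and $N\log(2p)=o(T^2)$. For Lipschitz functions of six factors that are uniform on a cube, $\RR\asymp T^{-1/6}$, and the condition is $N=o(T^{4/3})$.

When $N\gtrsim T$ and $\rho\le1$, the two parts match, so forward selection is rate optimal for every class. For general exposures, we do not determine the sharp constant, or the exact rate when $N=o(T)$.
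\end{remark}

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Angrist, J. and A. Krueger (1995). Split-sample instrumental variables estimates of the return to schooling. \emph{Journal of Business and Economic Statistics} 13.

Back, K. (1992). Insider trading in continuous time. \emph{Review of Financial Studies} 5.

Borri, N., D. Chetverikov, Y. Liu, and A. Tsyvinski (2025). Higher-order asset pricing factors via forward selection Fama-MacBeth regression. arXiv:2503.23501, version of March 2026.

Boucheron, S., O. Bousquet, G. Lugosi, and P. Massart (2005). Moment inequalities for functions of independent random variables. \emph{Annals of Probability} 33.

Chatterjee, S. (2005). An error bound in the Sudakov-Fernique inequality. arXiv:math/0510424.

Chen, H., W. Dou, and L. Kogan (2024). Measuring ``dark matter'' in asset pricing models. \emph{Journal of Finance} 79.

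Cochrane, J. (2011). Presidential address: Discount rates. \emph{Journal of Finance} 66.

Da, R., S. Nagel, and D. Xiu (2024). The statistical limit of arbitrage. NBER Working Paper 33070.

Feng, G., S. Giglio, and D. Xiu (2020). Taming the factor zoo: A test of new factors. \emph{Journal of Finance} 75.

Feng, G., W. Lan, H. Wang, and J. Zhang (2026). Selecting and testing asset pricing models: A stepwise approach. arXiv:2601.10279.

Frank, M. and P. Wolfe (1956). An algorithm for quadratic programming. \emph{Naval Research Logistics Quarterly} 3.

Gollakota, A., A. Klivans, and P. Kothari (2023). A moment-matching approach to testable learning and a new characterization of Rademacher complexity. \emph{STOC}.

Gospodinov, N., R. Kan, and C. Robotti (2017). Spurious inference in reduced-rank asset-pricing models. \emph{Econometrica} 85.

Hansen, L. and R. Jagannathan (1997). Assessing specification errors in stochastic discount factor models. \emph{Journal of Finance} 52.

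Hansen, L. and S. Richard (1987). The role of conditioning information in deducing testable restrictions implied by dynamic asset pricing models. \emph{Econometrica} 55.

Jaggi, M. (2013). Revisiting Frank-Wolfe: Projection-free sparse convex optimization. \emph{ICML}.

Kan, R. and C. Zhang (1999). Two-pass tests of asset pricing models with useless factors. \emph{Journal of Finance} 54.

Kleibergen, F. (2009). Tests of risk premia in linear factor models. \emph{Journal of Econometrics} 149.

Kothari, P. and R. Livni (2018). Improper learning by refuting. \emph{ITCS}.

Kozak, S., S. Nagel, and S. Santosh (2020). Shrinking the cross-section. \emph{Journal of Financial Economics} 135.

Kyle, A. (1985). Continuous auctions and insider trading. \emph{Econometrica} 53.

Lewellen, J., S. Nagel, and J. Shanken (2010). A skeptical appraisal of asset pricing tests. \emph{Journal of Financial Economics} 96.

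Martin, I. and S. Nagel (2022). Market efficiency in the age of big data. \emph{Journal of Financial Economics} 145.

M\"uller, U. (2011). Efficient tests under a weak convergence assumption. \emph{Econometrica} 79.

Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.
\par}

\appendix

\section{Proof of Theorem \ref{thm:sharp}}\label{app:sharp}

A \emph{pool} is a list of $n$ independent pairs $(\zeta,x)$ with distribution $N(0,1)\otimes P_f$. We use $J$ independent pools $(\zeta_{ji},x_{ji})_{i\in[n]}$, $j\in[J]$. For a function $F(\zeta,x)$, let $\av{F}^j$ be its average over pool $j$. The proof rests on five lemmas. The first two are non-asymptotic and are used again in Appendix \ref{app:general}.

Let $n'<n$, and split the dates $[T']$, where $T'=Jn'$, into $J$ consecutive blocks of length $n'$. If $t$ is the $i$th date of block $j$, put $(\zeta_t,f_t)=(\zeta_{ji},x_{ji})$. Let $\av{F}_t$ be the average of $F$ over entries $i,\dots,n$ of pool $j$, which are the entries not used before date $t$.

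Let $P$ be a distribution of $T'$ observations under which the factors are i.i.d.\ $P_f$ and independent of the returns, and
\begin{equation}\label{eq:innov}
r_t=\sigma_t(\nu_t+\varepsilon_t).
\end{equation}
Here the $\varepsilon_t$ are i.i.d.\ $N(0,I)$, $\sigma_t>0$ is deterministic, and $\nu_t$ is a function of $r_1,\dots,r_{t-1}$.

Let $\widehat g$ be a function of the pools that takes finitely many values in $\G$ and is invariant to permutations within each pool. Put $\widehat m=1-\widehat g(x)$ and $c_t=\av{\widehat m\zeta}_t/\av{\widehat m}_t$. Fix numbers $k_1,\dots,k_J>0$ and $\lambda\in(0,1)$. Call a date $t$ in block $j$ \emph{regular} if
\begin{gather}
\|\nu_t\|\le\lambda k_j,\label{eq:reg1}\\
\av{\widehat m}_t\ge1/2\quad\text{and}\quad\sigma_t^2\max\big\{\av{\widehat m^2}_t,\ \av{\widehat m^2(\zeta-c_t)^2}_t\big\}\le K.\label{eq:reg2}
\end{gather}
Let $\pi$ be the $P$-probability that \eqref{eq:reg1} fails at some date plus the probability that \eqref{eq:reg2} fails at some date.

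\begin{lemma}\label{lem:construct}
Let $K\ge1$ and $Y_j=\widehat m\cdot(\zeta+k_j)$. There are a distribution $P'$ and a finite mixture $Q$ of distributions satisfying \eqref{eq:null} on $[T']$ such that $\mathrm{TV}(P,P')\le\pi$ and
$$\mathrm{KL}(P'\|Q)\le D:=\frac{2\lambda^2}{1-\lambda^2}\sum_{j\in[J]}\E\Big[n\big(\av{Y_j}^j\big)^2+\frac{n'}{n-n'}\av{Y_j^2}^j\Big].$$
\end{lemma}

\begin{proof}
Let $z_t$ be i.i.d.\ $N(0,I)$ and independent of the pools. For $t$ in block $j$, put $v_t=\nu_t/k_j$, where $\nu_t$ is always evaluated at the past returns of the process being built.

First generate returns by
\begin{equation}\label{eq:P}
r_t=\sigma_t\big\{v_t(\zeta_t+k_j)+(I-v_tv_t^\top)^{1/2}z_t\big\}
\end{equation}
when \eqref{eq:reg1} holds, and by $r_t=\sigma_t(\nu_t+z_t)$ otherwise. Given past returns, $r_t\sim N(\sigma_t\nu_t,\sigma_t^2I)$, and the returns do not involve the $x_{ji}$. The data thus have distribution $P$.

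Define $P'$ by using \eqref{eq:P} at regular dates and $r_t=z_t/(1+L)$ at other dates. The two processes agree if all dates are regular, so $\mathrm{TV}(P,P')\le\pi$. Define $Q$ like $P'$, except that at regular dates
\begin{equation}\label{eq:Q}
r_t=\sigma_t\big\{v_t(\zeta_t-c_t)+(I-v_tv_t^\top)^{1/2}z_t\big\}.
\end{equation}

Let $\mathcal I_{t-1}$ be generated by the unordered pools and by $(\zeta_l,f_l,z_l)_{l<t}$. It determines $\widehat g$, the past data, $v_t$, $c_t$, and whether $t$ is regular. By exchangeability, given $\mathcal I_{t-1}$, the pair $(\zeta_t,f_t)$ is uniform on the unused entries of its pool. Hence, under $Q$ and at a regular date,
\begin{align*}
\E[m_t(\widehat g)r_t\mid\mathcal I_{t-1}]&=\sigma_tv_t\av{\widehat m(\zeta-c_t)}_t=0,\\
\E[m_t(\widehat g)^2r_tr_t^\top\mid\mathcal I_{t-1}]&=\sigma_t^2\big\{\av{\widehat m^2(\zeta-c_t)^2}_t\,v_tv_t^\top+\av{\widehat m^2}_t(I-v_tv_t^\top)\big\}\preceq KI.
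\end{align*}
Both restrictions also hold at other dates because $|\widehat m|\le1+L$. Since $\widehat g$ is $\mathcal I_0$-measurable, the distribution of the data given $\widehat g=g$ satisfies \eqref{eq:null} with this $g$. So $Q$ is a mixture of the required form.

To bound the divergence, condition on the ordered pools. The conditional distributions of $r_t$ given past returns under $P'$ and $Q$ differ only at regular dates. There they are Gaussian with common covariance $\sigma_t^2(I-v_tv_t^\top)$, and their means differ by
$$\sigma_tv_t(k_j+c_t)=\sigma_tv_t\av{Y_j}_t/\av{\widehat m}_t.$$
We have $v_t^\top(I-v_tv_t^\top)^{-1}v_t\le\lambda^2/(1-\lambda^2)$ and $\av{\widehat m}_t\ge1/2$. The chain rule and the data processing inequality give
$$\mathrm{KL}(P'\|Q)\le\frac{2\lambda^2}{1-\lambda^2}\sum_{j\in[J]}\ \sum_{t\text{ in block }j}\E\big[(\av{Y_j}_t)^2\big].$$
Given the unordered pools, $\av{Y_j}_t$ is the mean of a sample of size at least $n-n'$ drawn without replacement. Its conditional second moment is therefore at most $(\av{Y_j}^j)^2+\av{Y_j^2}^j/(n-n')$. Summing over the $n'$ dates of each block completes the proof.
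\end{proof}

\begin{lemma}\label{lem:stationary}
Let $T'\ge T$ and $\chi=(T'-T+1)/T'$. For a test $\varphi$ based on $T$ observations, let $\bar\varphi$ be its average over the $T'-T+1$ windows of $T$ consecutive dates in $[T']$. If $Q$ is a mixture of distributions satisfying \eqref{eq:null} on $[T']$, then
$$\chi\,\E_Q[\bar\varphi]\le\sup_{Q'\in\Pst(\G)}\E_{Q'}[\varphi].$$
\end{lemma}

\begin{proof}
It suffices to treat one component of $Q$. Concatenate a two-sided sequence of independent paths of length $T'$ drawn from it. Shift time by an independent offset that is uniform on $[T']$. The resulting process is strictly stationary. It is ergodic, because a shift-invariant event does not depend on the offset and is an invariant event of the i.i.d.\ sequence of paths. It satisfies \eqref{eq:null} given the offset, and hence without conditioning on it. With probability $\chi$, the dates $1,\dots,T$ lie within one path, and they then form a uniformly chosen window of it. The rejection probability under this process is thus at least $\chi$ times the mean of $\bar\varphi$.
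\end{proof}

In the next three lemmas, Assumptions \ref{as:vol} and \ref{as:growth} hold, $J$ is fixed, and $n\asymp T$. Since $w^2\le2B^2H$, Assumption \ref{as:growth} implies
\begin{equation}\label{eq:small}
L^2H=o(T)\quad\text{and}\quad w^2=o(T).
\end{equation}
Fix $c_0\in(0,1)$. Consider the functions $\zeta^lg(x)g'(x)$ with $l\in\{0,1,2\}$ and $g,g'\in\G_0\cup\{1\}$. Let $\Delta$ be the largest absolute difference between the expectation of such a function and its average over a final segment, of length at least $c_0n$, of one of the pools.

\begin{lemma}\label{lem:lln}
For each fixed $q\ge1$, $\|\Delta\|_q=O(\sqrt{L^2H/T})=o(1)$.
\end{lemma}

\begin{proof}
Each such function $F$ satisfies $\E|F|^k\le k!\,C^kL^{2k-2}$ for $k\ge2$, where $C$ depends only on $B$. By Bernstein's inequality, each average deviates from its mean by more than $C'(\sqrt{L^2y/T}+L^2y/T)$ with probability at most $2e^{-y}$. The logarithm of the number of averages is $O(H)$. A union bound, integration over $y$, and \eqref{eq:small} give the claim.
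\end{proof}

Define $U(g),S(g)\in\R^J$ and $X(g)\in\R^{2J}$ by
$$U_j(g)=\sqrt n\,\av{g}^j,\qquad S_j(g)=\sqrt n\,\av{\zeta g}^j,\qquad X(g)=(U(g),S(g)).$$

\begin{lemma}\label{lem:width}
Uniformly over deterministic unit vectors $b\in\R^J$, $\E|\max_{g\in\G_0}b^\top S(g)-w|=o(w)$. Moreover, $\sup_{g\in\G}\|S(g)\|\le w+o_P(w)$ and $\sup_{g\in\G}\|U(g)\|=O_P(w)$.
\end{lemma}

\begin{proof}
Given the $x_{ji}$, the process $b^\top S(g)$ is centered Gaussian. Its squared increments have mean $\sum_jb_j^2\av{(g-g')^2}^j$, which is within $4\Delta$ of $\E(W_g-W_{g'})^2$. By Lemma \ref{lem:quoted}(a), the conditional mean of its maximum is within $2\sqrt{\Delta H}$ of $w$. By the Gaussian Poincar\'e inequality, the conditional variance of the maximum is at most $B^2+\Delta$. Since $\E\sqrt{\Delta H}=O((L^2H^3/T)^{1/4})=o(w)$ and $w\to\infty$, the first claim follows.

Applying this claim to a fixed $\tau$-net of the unit sphere gives $\max_{\G_0}\|S(g)\|\le(w+o_P(w))/(1-\tau)$ for every $\tau\in(0,1)$. This is the second claim on $\G_0$. Gaussian symmetrization gives $\E\max_{\G_0}(\pm U_j(g))\le\sqrt{2\pi}\,\E\max_{\G_0}S_j(g)=O(w)$. Together with $\E|U_j(g)|\le B$ for any one $g$, this gives the third claim on $\G_0$. Passing from $\G_0$ to $\G$ changes $U$ and $S$ by $O_P(\sqrt n/T)$.
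\end{proof}

\begin{lemma}\label{lem:select}
Let $a\in\R^J$ be a deterministic unit vector. There are a deterministic $\kappa=(\kappa^U,\kappa^S)\in\R^{2J}$ and a random $\widehat g\in\G_0$, invariant to permutations within pools, such that
$$\|\kappa^U\|=O(w),\qquad\|\kappa^S-wa\|=o(w),\qquad\E\|X(\widehat g)-\kappa\|^2=O(1).$$
\end{lemma}

\begin{proof}
For $\kappa\in\R^{2J}$, let $\Xi(\kappa)=\min_{g\in\G_0}\|X(g)-\kappa\|$ and $\xi(\kappa)=\E\,\Xi(\kappa)$. Let $g^*$ attain the minimum. If one pair $(\zeta,x)$ is replaced by an independent copy $(\zeta',x')$, the square of any resulting increase in $\Xi(\kappa)$ is at most
$$\frac2n\big\{(1+\zeta^2)g^*(x)^2+(1+\zeta'^2)g^*(x')^2\big\}.$$
So the variable $V$ in Lemma \ref{lem:quoted}(b) is at most $8JB^2+4J\Delta$. By that lemma and Lemma \ref{lem:lln}, there is a constant $C_0$ such that for all $\kappa$,
\begin{equation}\label{eq:conc}
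\|(\xi(\kappa)-\Xi(\kappa))_+\|_{8J}\le C_0\quad\text{and}\quad\mathrm{Var}(\Xi(\kappa))\le C_0^2.
\end{equation}

We claim that the following holds with a constant $C_1$.
\begin{quote}
$(*)$ If a deterministic set $\mathcal B$ lies in a ball of radius $R\ge1$ and meets $\{X(g)\colon g\in\G_0\}$ with probability at least $1/2$, then $\xi(\kappa)\le C_1R^{1/4}$ for some $\kappa\in\mathcal B$.
\end{quote}
Indeed, $\mathcal B$ contains a 1-net of at most $(3R)^{2J}$ points. One of them satisfies $\Pr(\Xi(\kappa)\le1)\ge(3R)^{-2J}/2$. For this point, \eqref{eq:conc} gives $\xi(\kappa)-1\le C_0\{2(3R)^{2J}\}^{1/(8J)}$, which proves $(*)$.

Let $\widetilde g$ maximize $a^\top S(g)$ over $\G_0$. By Lemma \ref{lem:width}, $\|U(\widetilde g)\|=O_P(w)$ and
$$\|S(\widetilde g)-wa\|^2=\|S(\widetilde g)\|^2-2w\,a^\top S(\widetilde g)+w^2=o_P(w^2).$$
Thus $(*)$ applies to $\{\kappa\colon\|\kappa^U\|\le Cw,\ \|\kappa^S-wa\|\le\tau_Tw\}$ for some constant $C$ and some $\tau_T\to0$. It yields a point $\kappa_0$ of this set with $\xi(\kappa_0)=O(w^{1/4})$.

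We now iterate. Choose $C_2\ge1$ so that $C_1(2y)^{1/4}\le y/2$ for all $y\ge C_2$. Suppose that $\xi(\kappa_i)>C_2$. By Markov's inequality, $(*)$ applies to the closed ball of radius $2\xi(\kappa_i)$ around $\kappa_i$. It gives a point $\kappa_{i+1}$ in that ball with $\xi(\kappa_{i+1})\le\xi(\kappa_i)/2$. After finitely many steps we reach $\kappa$ with $\xi(\kappa)\le C_2$ and $\|\kappa-\kappa_0\|\le4\xi(\kappa_0)=o(w)$.

Let $\widehat g$ attain $\Xi(\kappa)$, with ties broken by a fixed ordering of $\G_0$. It depends on the pools only through $X$, so it is invariant. By \eqref{eq:conc}, $\E\|X(\widehat g)-\kappa\|^2\le C_2^2+C_0^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The ratio $\theta(t,\epsilon)/\epsilon$ is nondecreasing in $\epsilon$. The function $\theta_*^2$ is increasing and concave and vanishes at zero. With \eqref{eq:threshold}, this gives
\begin{equation}\label{eq:theta}
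T\theta_*^2(T)\le2w^2\quad\text{and}\quad T\epsilon_*^2\ge w^2\to\infty.
\end{equation}

\emph{Part (i).} If \eqref{eq:null} holds with $g$, then $\mathcal T\le\sum_tm_t(g)y_t$. The right side is a martingale with variance at most $K\sum_ja_j^2=K$. Chebyshev's inequality gives the bound on size.

For power, take any sequence of distributions in $\mathcal U((1+\eta)\epsilon_*)$. Fix $j\ge2$, let $t=(j-1)n$, let $\bar r$ be the average of the first $t$ returns, and put $M=t\|\mu\|^2\to\infty$. Since $\Sigma\preceq I$,
$$t\,\bar r^\top\mu=M+O_P(\sqrt M)\quad\text{and}\quad t\|\bar r\|^2\le M+N+O_P(\sqrt M+\sqrt N).$$
Therefore
$$u_j^\top\mu\ge(1-o_P(1))\,\theta(t,\|\mu\|)\ge(1+\eta-o_P(1))\,\theta_*((j-1)n).$$
By \eqref{eq:theta},
$$n\sum_{j\in[J]}\theta_*^2((j-1)n)\ge\int_0^{(J-1)n}\theta_*^2(t)\,dt\ge w^2\Big(1-\frac2J-o(1)\Big).$$

For $t\in I_j$, write $u_j^\top r_t=u_j^\top\mu+\varsigma_j\zeta_t$ with $\varsigma_j=(u_j^\top\Sigma u_j)^{1/2}\le1$, using a fresh normal variable for $\zeta_t$ if $\varsigma_j=0$. The $\zeta_t$ are i.i.d.\ $N(0,1)$ and independent of the factors. The blocks thus form $J$ pools, and
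$$\sum_tm_t(g)y_t=\sum_{j\in[J]}a_j\Big\{u_j^\top\mu\,\big(\sqrt n-U_j(g)\big)+\varsigma_j\sqrt n\,\av{\zeta}^j-\varsigma_jS_j(g)\Big\}.$$
By Lemma \ref{lem:width} and \eqref{eq:small}, $\sup_g|U_j(g)|=o_P(\sqrt n)$. The middle terms are $O_P(1)$. Also, $\sum_ja_j\varsigma_jS_j(g)\le\|S(g)\|\le w+o_P(w)$ uniformly in $g$. Hence
$$\mathcal T\ge w\big\{(1+\eta)\sqrt{1-2/J}-1-o_P(1)\big\}.$$
We have $(1+\eta)^2(1-2/J)\ge(1+\eta)^2(1-\eta/2)\ge1+\eta$, while the critical value is $\sqrt{Kw}=o(w)$. So the rejection probability tends to one.

\emph{Part (ii).} By passing to subsequences, we may assume that $N$ is bounded or tends to infinity. Put
$$\beta=\eta/40,\quad J=\lceil2/\beta\rceil,\quad n'=\lceil(1+\beta)T/J\rceil,\quad T'=Jn',\quad n=\lceil(1+\beta)n'\rceil.$$

First, we choose $P$. Let the returns be i.i.d.\ $N(\mu,I)$ given $\mu$, and independent of the i.i.d.\ factors. We specify a prior on $\mu$ such that \eqref{eq:innov} holds with $\max_t\sigma_t\to1$ and, with probability tending to one,
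\begin{equation}\label{eq:envelope}
\|\mu\|\ge(1-\eta)\epsilon_*\quad\text{and}\quad\|\nu_t\|\le(1-\eta/4)\,\theta_*(jn')\ \text{ for all $j$ and all $t$ in block $j$}.
\end{equation}
If $N$ is bounded, fix $\mu$ with norm $(1-\eta)\epsilon_*$. Then $\nu_t=\mu$ and $\sigma_t=1$, and $\theta_*(jn')/\epsilon_*\to1$ by \eqref{eq:theta}.

If $N\to\infty$, use Lemma \ref{lem:prior} with $\epsilon=(1-\eta/2)\epsilon_*$. Then $\|\mu\|/\epsilon\to1$ in probability, and $\theta(t,\epsilon)\le(1-\eta/2)\theta_*(t)$. For each $j$, the process $(\|\mu_t\|-\theta(jn',\epsilon))_+$ is a submartingale whose mean at $t=jn'+1$ is $o(\theta_*(jn'))$. Doob's inequality gives \eqref{eq:envelope}. If $T\epsilon_*^2\ge N$, then $\epsilon_*^2\le2\theta_*^2(T)\le4w^2/T$. Thus $\epsilon_*^2/N\le\max\{1,4w^2\}/T\to0$ in all cases, and $\max_t\sigma_t\to1$.

Second, we choose $\widehat g$ and $k_j$. Let $a$ be the unit vector with $a_j$ proportional to $\theta_*(jn')$. Concavity of $\theta_*^2$ gives $a_j\ge1/J$. By \eqref{eq:theta},
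$$\frac TJ\sum_{j\in[J]}\theta_*^2(jT/J)\le w^2+\frac TJ\theta_*^2(T)\le(1+\beta)w^2.$$
Also, $\theta_*^2(jn')\le(1+\beta+o(1))\theta_*^2(jT/J)$ by concavity, and $n\sim(1+\beta)^2T/J$. Hence
\begin{equation}\label{eq:budget}
n\sum_{j\in[J]}\theta_*^2(jn')\le\big((1+\beta)^4+o(1)\big)w^2.
\end{equation}
Take $\kappa$ and $\widehat g$ from Lemma \ref{lem:select}, and set $k_j=\kappa^S_j/(\sqrt n-\kappa^U_j)$. By \eqref{eq:small} and \eqref{eq:budget},
$$k_j=(1+o(1))\frac{wa_j}{\sqrt n}\ge\frac{1+o(1)}{(1+\beta)^2}\,\theta_*(jn'),\qquad k_j\to0.$$

Third, we apply Lemma \ref{lem:construct} with $\lambda=1-\eta/8$. Since $(1-\eta/4)(1+\beta)^2<\lambda$, \eqref{eq:envelope} implies \eqref{eq:reg1} for large $T$. Apply Lemma \ref{lem:lln} with $c_0=\beta/2$. Uniformly in $t$, we obtain $\av{\widehat m}_t=1+o_P(1)$ and $c_t=o_P(1)$, and both second moments in \eqref{eq:reg2} are at most $1+B^2+o_P(1)$. As $1+B^2<K$, it follows that $\pi\to0$.

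Lemma \ref{lem:lln} also gives $\E\av{Y_j^2}^j=O(1)$. By the definition of $k_j$,
$$\sqrt n\,\av{Y_j}^j=\sqrt n\,\av{\zeta}^j-\big(S_j(\widehat g)-\kappa_j^S\big)-k_j\big(U_j(\widehat g)-\kappa_j^U\big).$$
This has bounded second moment by Lemma \ref{lem:select}. Since $n'/(n-n')\le1/\beta$, we conclude that $D=O(1)$.

Finally, let $\varphi$ be as in the statement. In Lemma \ref{lem:stationary}, $\chi$ is bounded away from zero, so $\E_Q[\bar\varphi]\to0$. The data processing inequality gives
$$\E_{P'}[\bar\varphi]\,\log\big(1/\E_Q[\bar\varphi]\big)\le D+\log2.$$
Hence $\E_{P'}[\bar\varphi]\to0$, and so $\E_P[\bar\varphi]\to0$. The data are i.i.d.\ given $\mu$, so $\E_P[\bar\varphi]$ is the prior average of the rejection probability of $\varphi$. By \eqref{eq:envelope}, the prior probability of $\mathcal U((1-\eta)\epsilon_*)$ tends to one. The infimum in (ii) therefore tends to zero.
\end{proof}

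\section{Proof of Theorem \ref{thm:general}}\label{app:general}

Here $c$ and $C$ denote positive constants that depend only on $(K,L,\alpha)$ and may change from line to line. By Jensen's inequality, $n\Gamma_n$ is nondecreasing in $n$. Also, $\RR\le1+L$. Write $e_l(g)=\widehat\mu_l(g)-\mu(g)$. For a bounded set $A\subset\R^N$, let $\omega(A)=\E\sup_{v\in A}|v^\top z|$, where $z\sim N(0,I)$. The next two lemmas hold for every $P\in\mathcal A$. All expressions in them are affine in each of $g$ and $g'$, so suprema over $\bar\G$ equal suprema over $\G$.

\begin{lemma}\label{lem:linear}
If $A$ is deterministic and $R=\sup_{v\in A}\|v\|$, then
$$\E\sup_{v\in A,\ g\in\bar\G}|v^\top e_l(g)|\le C\big(R\RR+\omega(A)/\sqrt T\big).$$
\end{lemma}

\begin{proof}
We may assume that $A=-A$. By symmetrization, the left side is at most $2\E\sup_{v,g}n^{-1}\sum_t\iota_tm_t(g)v^\top r_t$, where the $\iota_t$ are independent random signs. Given the factors, the vectors $\iota_tr_t$ are independent, centered, and sub-Gaussian. By Lemma \ref{lem:quoted}(c), we may replace them by independent $N(0,I)$ vectors at the cost of a constant factor. Moreover,
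$$\sum_t\|m_t(g)v-m_t(g')v'\|^2\le2R^2\sum_t(g-g')^2(f_t)+2n(1+L)^2\|v-v'\|^2.$$
By Lemma \ref{lem:quoted}(a), the expected supremum of the Gaussian process is at most $\sqrt2\{R\Gamma_n+(1+L)\omega(A)/\sqrt n\}$. It remains to use $\Gamma_n\le(T/n)\Gamma_T$.
\end{proof}

\begin{lemma}\label{lem:bilinear}
Let
$$\Lambda=\max_{l=2,3}\ \sup_{g,g'\in\bar\G}\big|\widehat\mu_1(g)^\top\widehat\mu_l(g')-\mu(g)^\top\mu(g')\big|.$$
Then $\E\Lambda\le C\rho$ and $\E\sup_{g\in\bar\G}\|\widehat\mu_1(g)\|\le C(1+\sqrt{N/T})$.
\end{lemma}

\begin{proof}
The function $b(f)=\E[r_t\mid f_t=f]$ satisfies $\|b(f)\|^2\le K$, so $\|\mu(g)\|\le C$. Lemma \ref{lem:linear}, applied to the unit ball, gives the second claim.

Let $A_0=\{\mu(g)\colon g\in\G\}$ and $A_1=\{\widehat\mu_1(g)\colon g\in\G\}$. By Jensen's inequality,
$$\omega(A_0)\le\E\sup_{g\in\G}\Big|\frac1T\sum_{t\in[T]}m_t(g)\,z^\top b(f_t)\Big|.$$
Given the factors, the process on the right is Gaussian, with squared increments of mean at most $KT^{-1}\sum_t(g-g')^2(f_t)$ and variance at most $K$ at $g=0$. Lemma \ref{lem:quoted}(a) gives $\omega(A_0)\le C(1+\sqrt T\,\Gamma_T)=C\sqrt T\RR$. Applying Lemma \ref{lem:linear} to $A=\{z\}$, conditionally on $z$, then gives $\E\,\omega(A_1)\le C\RR(\sqrt T+\sqrt N)$.

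The difference inside $\Lambda$ equals $\widehat\mu_1(g)^\top e_l(g')+\mu(g')^\top e_1(g)$. Apply Lemma \ref{lem:linear} to the first term with $A=A_1$, conditionally on block 1, and to the second term with $A=A_0$. Both expected suprema are at most $C\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
\emph{Part (i).} If \eqref{eq:null} holds with $g\in\bar\G$, the test statistic is at most $u^\top\widehat\mu_3(g)$. Given the first two blocks, this has mean zero and variance at most $K\|u\|^2/n$. Chebyshev's inequality gives the bound on size.

Now let $P\in\mathcal A$ and $\delta=\delta(P)$. Put $v_k=\mu(\bar g_k)$ and $\gamma_k=\min_{g\in\G}v_k^\top\mu(g)$. Then $|\widehat\gamma_k-\gamma_k|\le\Lambda$ and $v_{k-1}^\top\mu(g_k)\le\gamma_{k-1}+2\Lambda$. Let $M=\max_{0\le k<s}(2\gamma_k-\|v_k\|^2)$. Since $\gamma_k\le\|v_k\|\delta$, we have $M\le\delta^2$. Expanding $v_k=v_{k-1}+h_k(\mu(g_k)-v_{k-1})$ gives
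$$\|v_k\|^2\le(1-h_k)\|v_{k-1}\|^2+h_k(M+4\Lambda)+Ch_k^2.$$
Subtract $M+4\Lambda$, multiply by $k(k+1)$, and sum over $k\in[s]$. The sum telescopes, and we obtain
$$\delta^2\le\|v_s\|^2\le M+4\Lambda+C/s\le\delta^2+4\Lambda+C/s.$$
It follows that the test statistic is at least
$$\gamma_{\widehat k}-\Lambda\ge\max_{0\le k<s}\gamma_k-3\Lambda\ge M/2-3\Lambda\ge\delta^2/2-5\Lambda-C/s.$$
By Lemma \ref{lem:bilinear} and Markov's inequality, with probability at least $1-\alpha$, both $\Lambda$ and the critical value are at most $C\rho$. Since $1/s\le\rho$, both claims follow.

\emph{Part (ii).} We apply Lemmas \ref{lem:construct} and \ref{lem:stationary} to the class $\bar\G$, with $J=1$, $T'=n'=\lceil4/\alpha\rceil T$, and $n=2T'$. Choose a finite $\G_1\subset\G$ that contains zero and satisfies
$$\Gamma:=\E\max_{g\in\G_1}\av{\zeta g}^1\ge\Gamma_n/2\ge c\,\Gamma_T.$$
For $g\in\G_1$, the function $g/(2L)$ lies in $\bar\G$, and its SDF takes values in $[1/2,3/2]$. Define
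$$Z(k)=\min_{g\in\G_1}\big\langle(1-g/(2L))(\zeta+k)\big\rangle^1.$$
Then $\E Z(0)=-\Gamma/(2L)$, and the difference quotients of $\E Z(k)$ lie in $[1/2,3/2]$. So $\E Z$ has a root $k_0\in[\Gamma/(3L),\Gamma/L]\subset[0,1]$.

Put $k_1=k_0+n^{-1/2}$, so that $c\RR\le k_1\le2$. Let $\widehat g$ be $1/(2L)$ times the minimizer in $Z(k_1)$, with ties broken by a fixed ordering. Then $\av{Y_1}^1=Z(k_1)$. Its mean lies in $[0,\frac32n^{-1/2}]$, and its variance is at most $C/n$ by the Efron-Stein inequality. Also $\E\av{Y_1^2}^1\le C$. Hence $D\le C\lambda^2$ for $\lambda\le1/2$. Fix $\lambda$ so small that $\sqrt{D/2}\le\alpha/8$.

Let $P$ have the returns of Lemma \ref{lem:prior} with $\epsilon^2=c_1\min\{1,\RR^2+\RR\sqrt{N/T}\}$, where $c_1\le\alpha/4$. Considering separately the cases $\RR\ge\sqrt{N/T}$ and $\RR<\sqrt{N/T}$, we get
$$\theta^2(T',\epsilon)\le\min\{\epsilon^2,\ T'\epsilon^4/N\}\le Cc_1\RR^2.$$
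By Doob's inequality, \eqref{eq:reg1} fails at some date with probability at most $\theta^2(T',\epsilon)/(\lambda k_1)^2$. This is at most $\alpha/16$ for small $c_1$.

Next, $\sigma_t^2\le2$ and $1/2\le\widehat m\le3/2$. Since $c_t$ is the $\widehat m$-weighted mean of $\zeta$,
$$\av{\widehat m^2(\zeta-c_t)^2}_t\le\tfrac32\av{\widehat m(\zeta-c_t)^2}_t\le\tfrac32\av{\widehat m\zeta^2}_t\le\tfrac94\av{\zeta^2}_t.$$
As $K\ge9$, \eqref{eq:reg2} holds at all dates unless $\av{\zeta^2}_t>2$ for some $t$. This has probability at most $T'e^{-cT'}$, which is at most $\alpha/16$ for $T\ge C$. Thus $\pi\le\alpha/8$.

Let $\alpha_0=\sup_{Q'\in\Pst(\bar\G)}\E_{Q'}[\varphi]$. Lemma \ref{lem:stationary} gives $\E_Q[\bar\varphi]\le\alpha_0+1-\chi\le\alpha_0+\alpha/4$. By Pinsker's inequality,
$$\E_P[\bar\varphi]\le\E_Q[\bar\varphi]+\pi+\sqrt{D/2}\le\alpha_0+\alpha/2.$$
The left side is the prior average of the rejection probability of $\varphi$. For a small constant $c_2$, the event $c_2\epsilon^2\le\|\mu\|^2\le1$ has prior probability at least $1-\alpha/2$, for every $N$. On this event, the distribution of the data given $\mu$ has $\delta=\|\mu\|$ and belongs to $\mathcal A$, because $\E\exp((v^\top r_t)^2/9)\le(9/7)^{1/2}e^{1/7}<2$. The infimum of the rejection probability over these distributions is therefore at most $\alpha_0+\alpha$. This proves (ii) with $c=c_1c_2$.
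\end{proof}

\section{Technical Lemmas}

\begin{lemma}\label{lem:prior}
Let $\mu\sim N(0,\epsilon^2I/N)$ and, given $\mu$, let $r_t$ be i.i.d.\ $N(\mu,I)$. Put $\mu_t=\E[\mu\mid r_1,\dots,r_{t-1}]$. Then $\mu_t$ is a martingale with $\mu_{t+1}\sim N(0,\theta^2(t,\epsilon)I/N)$. Moreover, \eqref{eq:innov} holds with $\nu_t=\mu_t/\sigma_t$ and $1\le\sigma_t^2\le1+\epsilon^2/N$.
\end{lemma}

\begin{proof}
Let $\tau^2=\epsilon^2/N$. After $t$ observations, the posterior is Gaussian with mean $\mu_{t+1}=\tau^2(1+t\tau^2)^{-1}\sum_{l\le t}r_l$ and covariance $\tau^2(1+t\tau^2)^{-1}I$. So the predictive distribution of $r_{t+1}$ is $N(\mu_{t+1},\sigma_{t+1}^2I)$ with $\sigma_{t+1}^2=1+\tau^2/(1+t\tau^2)$. The sum $\sum_{l\le t}r_l$ is $N(0,t(1+t\tau^2)I)$, which gives the distribution of $\mu_{t+1}$.
\end{proof}

The last lemma states the published inequalities used above.

\begin{lemma}\label{lem:quoted}\mbox{}
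\begin{enumerate}
\item[(a)] (Chatterjee, 2005.) Let $X$ and $X'$ be centered Gaussian vectors in $\R^M$, and put $\gamma_{ik}=\E(X_i-X_k)^2-\E(X'_i-X'_k)^2$. Then
$$\big|\E\max_iX_i-\E\max_iX_i'\big|\le\sqrt{\max_{i,k}|\gamma_{ik}|\log M}.$$
If all $\gamma_{ik}\le0$, then $\E\max_iX_i\le\E\max_iX_i'$. This last statement is the Sudakov-Fernique inequality, and it extends to separable processes.
\item[(b)] (Boucheron et al., 2005, Proposition 1 and Theorem 2.) Let $Z$ be a function of independent random variables. Let $Z_i'$ be its value when the $i$th variable is replaced by an independent copy. Let $V$ be the conditional expectation of $\sum_i(Z_i'-Z)_+^2$ given the original variables. Then $\mathrm{Var}(Z)\le\E V$, and for $q\ge2$,
$$\|(\E Z-Z)_+\|_q\le\sqrt{3q\|V\|_{q/2}}.$$
\item[(c)] (Talagrand's comparison inequality; Vershynin, 2018, Corollary 8.6.3.) Let $(X_v)$ be a centered process and $(X'_v)$ a centered Gaussian process. If the sub-Gaussian norm of $X_v-X_{v'}$ is at most $M\|X'_v-X'_{v'}\|_2$ for all $v,v'$, then $\E\sup_vX_v\le CM\,\E\sup_vX'_v$ for a universal constant $C$.
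\end{enumerate}
\end{lemma}

\end{document}
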